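\documentclass[10pt]{amsart}

\usepackage[colorlinks]{hyperref}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short solution to Tingley's problem for trace class operators]{A short solution to Tingley's problem for spaces of trace class operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and elementary proof of the theorem of Fern\'andez-Polo, Garc\'es, Peralta and Villanueva that a surjective isometry between the unit spheres of two trace class spaces is the restriction of a unique complex linear or conjugate linear surjective isometry. The proof treats all dimensions at once and rests only on the Schmidt decomposition and basic properties of the trace.
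\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $S(X)$ denote the unit sphere of a Banach space $X$. Tingley's problem, which goes back to \cite{Ting}, asks whether each surjective isometry $f:S(X)\to S(Y)$ is the restriction of a real linear isometry from $X$ onto $Y$. For many years it was answered one class of spaces at a time. The case of the space $C_1(H)$ of trace class operators on a complex Hilbert space $H$ was settled in 2017 by F.J. Fern\'andez-Polo, J.J. Garc\'es, A.M. Peralta and I. Villanueva, who showed that the extension exists and is complex linear or conjugate linear \cite[Theorem 4.1]{FGPV}. Their proof starts from the facial structure of the unit ball, solves the problem for $2\times2$ matrices, proceeds by induction on the dimension, and ends with an approximation argument and the Mazur--Ulam theorem.\smallskip

Three other routes to this result are known to us. M. Mori \cite{Mori} obtained a real linear extension for all preduals of von Neumann algebras, using the Akemann--Pedersen description of faces, Hausdorff distances between faces, and the Hatori--Moln\'ar theorem on isometries between unitary groups. J. Huang and Y. Zhu \cite{HZ}, following the scheme introduced in \cite{FJP} for $1<p\neq 2<\infty$, dealt with all Schatten classes $C_p(H)$ with $0<p\neq2<\infty$. They combine a Wigner type theorem of Moln\'ar with an identity principle for matrices, proved by interlacing and logarithmic majorization. Finally, a recent preprint of OpenAI \cite{OAI} gives a real linear extension for arbitrary Banach spaces, by means of ultrapowers, Darbo's fixed point theorem and a series of estimates on chords. These works are more general than this note. Our purpose is to show that the trace class needs none of the tools just listed (see Theorem \ref{t main}). The idea is to build the extension in the Hilbert--Schmidt norm, where linearity is automatic, and to compare it with $f$ in that same norm.\smallskip

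The proof occupies three short sections. In section \ref{sec:2} we recognize the rank one elements of the sphere, and their antipodes, from the relation ``being at distance $2$''. In section \ref{sec:3} we see that the trace norm satisfies the polarization identity on these elements, so that $f$ agrees on them with a real linear isometry $T$ between the Hilbert--Schmidt classes. In section \ref{sec:4} a single inequality, applied to $f$ and to $f^{-1}$, gives $f=T$ on the whole sphere. The plan of extending first from the rank one elements is that of \cite{FJP,HZ}, and several intermediate statements are known. We indicate their sources as they appear, and prove all of them. What we believe to be new is the test in Lemma \ref{l atoms}, which replaces the facial structure, and the Hilbert--Schmidt comparison in the proof of Theorem \ref{t main}, which replaces both the reduction to finite dimensions and the identity principles.

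\section{Stability of pure atoms under surjective isometries between unit spheres}\label{sec:2}

Throughout, $H$ and $H'$ are non-zero complex Hilbert spaces of arbitrary dimension. We write $\|\cdot\|_1$ for the trace norm, $\|\cdot\|_2$ for the norm of the Hilbert--Schmidt class $C_2(H)$, and $\|\cdot\|$ for the norms of $H$ and $B(H)$. Given $\eta,\xi\in H$, the operator $\eta\otimes\xi$ sends $\zeta$ to $\langle\zeta,\xi\rangle\eta$, and each of its three norms equals $\|\eta\|\,\|\xi\|$. As in \cite{FGPV}, the operators $\eta\otimes\xi$ with $\|\eta\|=\|\xi\|=1$ are called \emph{pure atoms}. We set
$$(x|y):=\re\tr(y^*x)$$
whenever $y^*x$ is of trace class. This is a real inner product on $C_2(H)$ which induces $\|\cdot\|_2$, and $(\eta\otimes\xi\,|\,u)=\re\langle\eta,u\xi\rangle$ for $u\in B(H)$.\smallskip

We need only the following textbook facts (see \cite[Chapters 1--3]{Simon}). Each non-zero $x\in C_1(H)$ has a finite or countable \emph{Schmidt decomposition}
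\begin{equation}\label{eq Schmidt}
x=\sum_n\lambda_ne_n,\qquad \lambda_n>0,\quad e_n=\eta_n\otimes\xi_n,
\end{equation}
where $(\eta_n)$ and $(\xi_n)$ are orthonormal systems. For any summable real sequence $(t_n)$ we have $\|\sum_nt_ne_n\|_1=\sum_n|t_n|$ and $\|\sum_nt_ne_n\|_2^2=\sum_nt_n^2$. In particular $\|x\|_2\leq\|x\|_1$, and the trace norm is unchanged by multiplication by a unitary. Moreover,
\begin{equation}\label{eq duality}
\|x\|_1=\max\{(x|u):u\in B(H),\ \|u\|\leq1\}.
\end{equation}

For a point $x$ in the unit sphere of a normed space $X$, we put
$$D(x):=\{z\in S(X):\|x-z\|=2\}.$$
Up to sign, this is the star of $x$ considered in \cite{Ting}. Clearly $-x\in D(x)$, and $f(D(x))=D(f(x))$ for each surjective isometry $f:S(X)\to S(Y)$. The triangle inequality shows that, for $x,a,b\in S(X)$,
\begin{equation}\label{eq segment}
x=ta+(1-t)b,\quad 0<t<1\quad\Longrightarrow\quad D(x)\subseteq D(a)\cap D(b).
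\end{equation}

The first lemma is due to X.N. Fang and J.H. Wang, and to G.G. Ding.

\begin{lemma}\label{l FW}{\rm(\cite[Corollary 2.2]{FW}, \cite[Corollary 1]{Ding})}
If $f:S(X)\to S(Y)$ is a surjective isometry between the unit spheres of normed spaces and $x,y\in S(X)$, then the equalities $\|x+y\|=2$ and $\|f(x)+f(y)\|=2$ are equivalent.
\end{lemma}

\begin{proof}
It suffices to show that $\|x+y\|=2$ if and only if $D(z)\subseteq D(x)\cap D(y)$ for some $z\in S(X)$, because $f$ and $f^{-1}$ preserve the latter condition. If $\|x+y\|=2$, take $z=\frac12(x+y)$ and apply \eqref{eq segment}. Conversely, given such a $z$, we have $-z\in D(x)$, so $w=\frac12(x+z)$ lies in $S(X)$. By \eqref{eq segment}, $-w\in D(w)\subseteq D(z)\subseteq D(y)$. Hence $-y\in D(w)\subseteq D(x)$, that is, $\|x+y\|=2$.
\end{proof}

The sets $D(x)$ also detect the pure atoms.

\begin{lemma}\label{l atoms}
An element $x\in S(C_1(H))$ is a pure atom if and only if the only $y\in S(C_1(H))$ satisfying $D(x)\subseteq D(y)$ is $y=x$.
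\end{lemma}

\begin{proof}
If $x$ is not a pure atom, \eqref{eq Schmidt} gives $x=\lambda_1e_1+(1-\lambda_1)b$ with $0<\lambda_1<1$ and $\|b\|_1=1$. Then $e_1\neq x$, and $D(x)\subseteq D(e_1)$ by \eqref{eq segment}.\smallskip

Now let $x=\eta\otimes\xi$ be a pure atom, and suppose that $D(x)\subseteq D(y)$. Since $-x\in D(x)$, we have $\|x+y\|_1=2$. Let $p=\xi\otimes\xi$. The unitary $s=2p-1$ satisfies $xs=x$, so $\|x+ys\|_1=\|(x+y)s\|_1=2$. Thus $-ys\in D(x)\subseteq D(y)$, which means that
$$2=\|y+ys\|_1=2\|yp\|_1=2\|y\xi\|.$$
Since $\|y\xi\|^2+\|y(1-p)\|_2^2=\|y\|_2^2\leq1$, it follows that $y=yp=(y\xi)\otimes\xi$. Then $\|\eta+y\xi\|=\|x+y\|_1=2$, and the parallelogram law gives $y\xi=\eta$. Hence $y=x$.
\end{proof}

The next statement was obtained in \cite[Proposition 2.6]{FGPV} from the facial structure of the unit ball.

\begin{proposition}\label{p atoms}
A surjective isometry $f:S(C_1(H))\to S(C_1(H'))$ maps the pure atoms of $C_1(H)$ onto those of $C_1(H')$. For each pure atom $e$ and each $x\in S(C_1(H))$ we have
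\begin{equation}\label{eq plus minus}
\|f(x)-f(e)\|_1=\|x-e\|_1\quad\hbox{and}\quad\|f(x)+f(e)\|_1=\|x+e\|_1.
\end{equation}
\end{proposition}

\begin{proof}
The first assertion holds because $f$ and $f^{-1}$ preserve the condition in Lemma \ref{l atoms}. By Lemma \ref{l FW}, applied to $z$ and $-e$, we have $z\in D(e)$ if and only if $\|f(z)+f(-e)\|_1=2$. Therefore $D(f(e))=D(-f(-e))$. Since $f(e)$ is a pure atom, Lemma \ref{l atoms} gives $f(-e)=-f(e)$, and \eqref{eq plus minus} follows.
\end{proof}

\section{Distances to pure atoms and the Hilbert--Schmidt inner product}\label{sec:3}

In this section we extract information about $(y|e)$ from the numbers $\|y\pm e\|_1$, where $e$ is a pure atom. When $y$ is a pure atom too, the answer is exact. The following identity is implicit in \cite[Lemma 3.3 and proof of Theorem 3.4]{FGPV}, and a similar computation with determinants appears in \cite{HZ}.

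\begin{lemma}\label{l polarization}
Any two pure atoms $v,e\in C_1(H)$ satisfy
$$\|v+e\|_1^2-\|v-e\|_1^2=4(v|e).$$
\end{lemma}

\begin{proof}
Write $v=\eta\otimes\xi$ and $e=\eta'\otimes\xi'$. Taking orthonormal bases of $\operatorname{span}\{\xi,\xi'\}$ and $\operatorname{span}\{\eta,\eta'\}$, and adding a zero row or column if necessary, we may regard $v$ and $e$ as $2\times2$ matrices. A $2\times2$ matrix $m$ with singular values $\sigma_1,\sigma_2$ satisfies
$$\|m\|_1^2=(\sigma_1+\sigma_2)^2=\|m\|_2^2+2|\det m|.$$
The determinant is a quadratic form on $2\times2$ matrices, so
$$\det(v+e)+\det(v-e)=2\det v+2\det e=0.$$
Hence $|\det(v+e)|=|\det(v-e)|$, and the left-hand side of the desired identity equals $\|v+e\|_2^2-\|v-e\|_2^2=4(v|e)$.
\end{proof}

This already provides the candidate for the extension.

\begin{proposition}\label{p candidate}
For each surjective isometry $f:S(C_1(H))\to S(C_1(H'))$ there is a unique surjective real linear isometry $T_f:C_2(H)\to C_2(H')$ which agrees with $f$ on the pure atoms. It preserves $(\cdot|\cdot)$, and $T_{f^{-1}}=T_f^{-1}$.
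\end{proposition}

\begin{proof}
By Proposition \ref{p atoms} and Lemma \ref{l polarization}, $(f(v)|f(e))=(v|e)$ for all pure atoms $v,e$. Consequently, $\|\sum_jt_jf(v_j)\|_2=\|\sum_jt_jv_j\|_2$ for every finite family of pure atoms $v_j$ and real numbers $t_j$. Thus $\sum_jt_jv_j\mapsto\sum_jt_jf(v_j)$ is a well defined real linear bijection, preserving $(\cdot|\cdot)$, between the real spans of the pure atoms. These spans consist of all finite rank operators, so they are dense in $C_2(H)$ and $C_2(H')$, and we extend by continuity. Density also gives the uniqueness, and with it the last identity.
\end{proof}

For a general $y$ an inequality will be enough. The case in which $y$ is a positive matrix and $e$ is a projection occurs in the proof of \cite[Proposition 3.5]{FGPV}.

\begin{lemma}\label{l inequality}
Let $y\in S(C_1(H))$, and let $e$ be a pure atom with $\|y+e\|_1=2$. Then
$$\|y-e\|_1\geq2-2(y|e).$$
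\end{lemma}

\begin{proof}
Write $e=\eta\otimes\xi$. By \eqref{eq duality} there is a contraction $u$ with $(y+e|u)=2$, and hence $(y|u)=(e|u)=1$. The equality $\re\langle\eta,u\xi\rangle=(e|u)=1$ forces $u\xi=\eta$. Therefore $u-2e=u(1-2\,\xi\otimes\xi)$ is also a contraction, and \eqref{eq duality} gives
\[
\|y-e\|_1\geq(y-e\,|\,u-2e)=1-2(y|e)-1+2=2-2(y|e).\qedhere
\]
\end{proof}

\section{Extension of surjective isometries between the unit spheres of trace class spaces}\label{sec:4}

We can now prove the theorem of \cite{FGPV}. The connectedness argument at the very end is also used in \cite{HZ}.

\begin{theorem}\label{t main}
Let $H$ and $H'$ be arbitrary complex Hilbert spaces. Each surjective isometry $f:S(C_1(H))\to S(C_1(H'))$ is the restriction of a unique surjective real linear isometry $T:C_1(H)\to C_1(H')$, and $T$ is complex linear or conjugate linear.
\end{theorem}

\begin{proof}
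Let $T=T_f$ be given by Proposition \ref{p candidate}. Fix $x\in S(C_1(H))$, with Schmidt decomposition $x=\sum_n\lambda_ne_n$. Since $\sum_n\lambda_n=1$, we obtain from \eqref{eq plus minus} that
$$\|f(x)+f(e_n)\|_1=\|x+e_n\|_1=2,\qquad\|f(x)-f(e_n)\|_1=\|x-e_n\|_1=2-2\lambda_n.$$
Lemma \ref{l inequality}, applied to $f(x)$ and the pure atom $f(e_n)=Te_n$, shows that $(f(x)|Te_n)\geq\lambda_n$. The series $Tx=\sum_n\lambda_nTe_n$ converges in $C_2(H')$, so multiplying by $\lambda_n$ and summing gives
\begin{equation}\label{eq key}
(f(x)|Tx)\geq\sum_n\lambda_n^2=\|x\|_2^2.
\end{equation}
The same inequality for the isometry $f^{-1}$ and the point $f(x)$ reads
$$(Tx|f(x))=(x|T^{-1}f(x))\geq\|f(x)\|_2^2.$$
Adding the two, we get
$$\|f(x)-Tx\|_2^2=\|f(x)\|_2^2+\|x\|_2^2-2(f(x)|Tx)\leq0.$$
Thus $T=f$ on $S(C_1(H))$. By homogeneity, $T$ restricts to an isometry of $C_1(H)$ onto $C_1(H')$ for the trace norms, and no other real linear map on $C_1(H)$ extends $f$.\smallskip

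It remains to compare $T(ix)$ with $iTx$. Call two rank one operators \emph{aligned} if they have the same range or the same kernel. This happens precisely when their sum has rank at most one. Since $T$ and $T^{-1}$ are additive and preserve rank one operators, they preserve alignment. Let $e$ be a pure atom, and consider the pure atoms $a=Te=\eta\otimes\xi$ and $b=T(ie)$. As $e$ and $ie$ are aligned with the same operators, so are $a$ and $b$.\smallskip

We claim that $b\in\mathbb{C}a$. This is obvious if $\dim H'=1$. Otherwise we can choose $\zeta\neq0$ such that $\eta\otimes\zeta$ and $b$ have different kernels. The operator $\eta\otimes\zeta$ is aligned with $a$, hence with $b$, so $b$ has range $\mathbb{C}\eta$. Likewise, an operator $\zeta'\otimes\xi\neq0$ whose range differs from that of $b$ shows that $b$ has the same kernel as $a$. This proves the claim.\smallskip

Write $b=\mu a$. Then $|\mu|=1$ and $\re\mu=(b|a)=(ie|e)=0$, so
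$$T(ie)=\varepsilon(e)\,i\,Te,\qquad\hbox{where }\ \varepsilon(e)=(T(ie)|iTe)\in\{1,-1\}.$$
The function $\varepsilon$ is continuous, and the set of pure atoms is connected, being a continuous image of $S(H)\times S(H)$. Hence $\varepsilon$ is constant. By real linearity and continuity, $T(ix)=\varepsilon\,i\,Tx$ for every $x\in C_1(H)$, so $T$ is complex linear or conjugate linear.
\end{proof}

\begin{remark}{\rm
Up to the end of the first paragraph of this proof, we never used that the scalars are complex, or that the operators map a Hilbert space into itself. The same argument therefore gives a real linear extension for spaces of trace class operators between any two real, or any two complex, Hilbert spaces.}
\end{remark}

\end{document}
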